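\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\real}{\mathop{\rm Re}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\title{Sums of the Spin over the Gaussian Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The spin of a prime $p=r^2+s^2$, with $r,s$ positive and $r$ odd, is the Jacobi symbol $(s/r)$. Friedlander and Iwaniec showed that the sum of the spins of the primes up to $x$ is $O(x^{76/77})$. We prove unconditionally that it is $O(x^{5/6+\varepsilon})$, with a sharp cut-off and uniformly in sectors. We obtain the same exponent for the M\"obius function, and a version twisted by Hecke characters with explicit dependence on the frequency. As a corollary, the two spins are equidistributed in every interval $(x,x+x^{5/6+\varepsilon}]$.
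\end{abstract}

\vspace{10pt}

A prime $p\equiv 1 \pmod 4$ can be written in exactly one way as $p=r^2+s^2$ with $r,s>0$ and $r$ odd. Its \emph{spin} is the sign
\[\sigma_p:=\leg{s}{r}.\]
Friedlander and Iwaniec \cite{FI} met this symbol in their proof that $a^2+b^4$ is infinitely often prime. Symbols of the same kind have since been used to study Selmer groups by Friedlander, Iwaniec, Mazur and Rubin \cite{FIMR} and class groups by Milovic \cite{Milovic}, and Merikoski \cite{Merikoski} has treated a cubic analogue.

The symbol $(s/r)$ is not multiplicative in $r+is$, so the theory of Hecke $L$-functions does not apply to it directly. Using linear and bilinear forms, Friedlander and Iwaniec proved in theorem 2 of \cite{FI} that
\begin{equation}\label{FIbound}\sum_{p\leq x}\sigma_p\ll x^{76/77}.\end{equation}
They pointed out that their exponent could be lowered, for instance with the help of Burgess' bound, but I know of no better exponent in the literature. In this paper we increase the saving from $1/77$ to $1/6-\varepsilon$. The exponent $5/6$ is familiar from two related problems. Heath-Brown \cite{HBKummer} reached it for cubic Gauss sums at primes, and David, Dunn, Hamieh and Lin \cite{DDHL} reached it for smoothed sums of quartic Gauss sums at primes.

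We need some notation. A Gaussian integer $z=r+is$ has norm $Nz=r^2+s^2$. It is \emph{primitive} if $(r,s)=1$, and \emph{primary} if $z\equiv1 \pmod{(1+i)^3}$, which means that $r$ is odd and $s\equiv r-1\pmod 4$. The primary integers are closed under multiplication and conjugation, and they factor uniquely into primary primes. Every sum over Gaussian integers in this paper is restricted to primary ones, and $\Lambda$, $\mu$ and the convolution $*$ have their usual meanings on this semigroup. For primary $z$ let $\theta(z)$ be the argument of $z$ in $(-\pi/2,3\pi/2)$, and put
\[[z]:=\leg{s}{|r|},\qquad \kappa(z):=[z]\,e^{i\theta(z)/2}.\]
These are renormalizations of the Jacobi--Kubota symbol of \cite{FI}, and they vanish unless $z$ is primitive. For $k\in\Z$ and $t\in\R$ we have the completely multiplicative function
\[\psi_{k,t}(z):=e^{ik\theta(z)}|z|^{it}.\]
The quadratic residue symbol of $\Z[i]$ is written $\leg{z}{w}_2$, and $e(x)=e^{2\pi i x}$. The value of $\varepsilon>0$ may change from line to line.

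\section{Statement of Main Results}

All of our results are unconditional.

\begin{theorem}\label{thm1}
For every $x\geq 2$ and every interval $I\subset[0,\pi/2]$ we have
\[\sum_{\substack{p=r^2+s^2\leq x\\ \arg(r+is)\in I}}\leg{s}{r}\ll_\varepsilon x^{5/6+\varepsilon},\]
where $r$ runs over positive odd integers and $s$ over positive even integers.
\end{theorem}

Friedlander and Iwaniec also consider the symbol against coefficients of M\"obius type. For the M\"obius function itself we have a bound of the same strength.

\begin{theorem}\label{thm2}
With $x$, $I$, $r$ and $s$ as in theorem \ref{thm1}, we have
\[\sum_{\substack{r^2+s^2\leq x\\ \arg(r+is)\in I}}\mu(r^2+s^2)\leg{s}{r}\ll_\varepsilon x^{5/6+\varepsilon}.\]
\end{theorem}

Our third theorem allows a twist by a Hecke character of large frequency. It is non-trivial as long as $|k|+|t|\leq X^{1/2-\delta}$ for some $\delta>0$.

\begin{theorem}\label{thm3}
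Let $\Phi$ be a smooth function supported in $[1/2,4]$. For all $X\geq 2$, $k\in\Z$ and $t\in\R$ we have
\[\sum_z\Lambda(z)\kappa(z)\psi_{k,t}(z)\Phi(Nz/X)\ll_{\Phi,\varepsilon}X^{5/6+\varepsilon}(1+|k|+|t|)^{1/3}.\]
\end{theorem}

Taking $I=[0,\pi/2]$ in theorem \ref{thm1} counts the primes of each spin.

\begin{corollary}
For either choice of sign, the number of primes $p\leq x$ with $p\equiv 1\pmod 4$ and $\sigma_p=\pm1$ is $\frac12\pi(x;4,1)+O_\varepsilon(x^{5/6+\varepsilon})$.
\end{corollary}

The prime number theorem for a fixed progression is known in intervals of length $x^{7/12+\varepsilon}$, by the method of Huxley \cite{HuxleyGaps}. This gives a second corollary.

\begin{corollary}
Let $\varepsilon>0$ and $x^{5/6+\varepsilon}\leq H\leq x$. For either choice of sign, the number of primes $p\in(x,x+H]$ with $p\equiv1\pmod 4$ and $\sigma_p=\pm1$ is asymptotic to $H/(4\log x)$ as $x\to\infty$.
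\end{corollary}

Theorem \ref{thm1} does not determine the true order of the sum \eqref{FIbound}, and that question remains open. Sums of the Jacobi symbol over all the integers in a box of area $x$ can have a main term of size $x^{3/4}$, as Conrey, Farmer and Soundararajan \cite{CFS} showed. It is plausible that the primes inherit such a bias, but we prove no lower bound. The exponent $5/6$ is the limit of our method, and it is forced by the products of three factors, each of norm about $x^{1/3}$.

We now explain where the difficulties lie. Vaughan's identity reduces theorem \ref{thm1} to sums of $\kappa(wz)$ with $Nw\approx W$ and $N(wz)\approx X$. When $X^{1/3}\leq W\leq X^{2/3}$, the multiplier rule of \cite{FI} and the quadratic large sieve give the bound $X^{5/6+\varepsilon}$. This part follows the treatment of quartic Gauss sums in \cite{DDHL}. It remains to bound the sum of $[z]$ over the multiples of $w$ for all $Nw\leq X^{1/3}$, and at the top of this range we need the bound $X^{1/2+\varepsilon}$ on average over $w$. The P\'olya--Vinogradov inequality, which is the tool used in \cite{FI}, gives nothing below $X^{3/4}$.

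Two observations close this gap. First, the condition $w\mid r+is$ is a homogeneous congruence $s\equiv\nu r\pmod{Nw}$. After Poisson summation in $s$ it produces a phase which does not depend on $|r|$, so the sum over $r$ is governed by a quadratic Dirichlet $L$-function over $\mathbb{Q}$. Plancherel's theorem and a mean value estimate of Jutila then give what we need for smooth weights.

Second, a sharp cut-off brings in the characters $\psi_{k,t}$ with frequencies of every size $V$, and the estimate just described loses a factor $V$. We use it only for a main part, where $V\leq X^{1/3}/W$. In the remaining tail, the average over $k$ or $t$ confines $z$ to a thin sector or a thin annulus, and on such a set the large sieve saves a factor $V^{1/2}$. The two ranges meet exactly, so the sharp cut-off costs nothing.

\section{The Multiplier Rule}

All three theorems rest on the following identity. It is a form of the multiplier rule in section 20 of \cite{FI}. We include a proof because our normalization absorbs the sign which appears there.

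\begin{lemma}[Multiplier rule]\label{multiplier}
For all primary $w$ and $z$ we have
\[\kappa(wz)=\kappa(w)\kappa(z)\leg{z}{\overline w}_2.\]
\end{lemma}

\begin{proof}
Both sides vanish unless $w$ and $z$ are primitive, and the identity is clear if $w=1$ or $z=1$. So let $w=a+ib$ and $z=r+is$ be primitive with $bs\neq0$. Put $q=Nw$ and $wz=R+iS$, so that $R=ar-bs$ and $S=as+br$. Since $q\equiv1\pmod 4$ and $q\equiv b^2\pmod a$, every divisor $a_1$ of $a$ satisfies $\leg{a_1}{q}=1$. We have $\Z[i]/(\overline w)\cong\Z/q\Z$ and $az\equiv R\pmod{\overline w}$, and therefore
\[\leg{z}{\overline w}_2=\leg{R}{q}.\]

Let $\rho=(a,s)$, and write $a=\rho a'$, $s=\rho s'$ and $R=\rho R'$. Then $R'=a'r-bs'$ is coprime to $a's'$. From $S\equiv br\pmod\rho$ and $a'S=qs'+bR'$ we get
\[[wz]=\leg{br}{\rho}\leg{qa's'}{|R'|}.\]
Write $\{m,n\}=(m,n)_2(m,n)_\infty$ for the product of the Hilbert symbols at $2$ and $\infty$. Quadratic reciprocity gives $\leg{q}{|R'|}=\leg{R}{q}$ and
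\[\leg{a'}{|R'|}=\{a',-R'\}\leg{bs'}{|a'|},\qquad \leg{s'}{|R'|}=\{s',R'a'r\}\leg{s'}{|a'r|},\qquad \leg{r}{\rho}=\{\rho,r\}\leg{\rho}{|r|}.\]
Multiplying these together,
\[[wz]=\{a',-R'\}\{\rho,r\}\{s',R'a'r\}\,[w][z]\leg{R}{q}.\]

The symbols at $2$ cancel. Indeed $R'\equiv a'r\pmod 4$, and $w$ and $z$ are primary, so
\[(a',-R')_2(\rho,r)_2=(a,r)_2=(-1)^{bs/4}.\]
Also $R'a'r\equiv1+bs\pmod 8$, so $(s',R'a'r)_2=(-1)^{bs/4}$ as well.

What remains is the sign $(a,-R)_\infty(s,Rar)_\infty$. Running through the possible signs of $a,r,s$ and $R$, one finds that it equals $-1$ precisely when $\theta(w)+\theta(z)$ lies outside $(-\pi/2,3\pi/2)$, that is, when $\theta(w)+\theta(z)=\theta(wz)\pm2\pi$. Hence this sign is $e^{i(\theta(w)+\theta(z)-\theta(wz))/2}$, which proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{ProofofTheorem1}

We deduce the theorem from two propositions, which are proved in Sections \ref{pfprop1} and \ref{pfprop2}. For $K,T\geq1$ and a function $F(k,t)$, write
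\[\E_{K,T}F:=\frac{1}{KT}\sum_{|k|\leq K}\int_{-T}^TF(k,t)\,dt.\]

\begin{proposition}\label{prop1}
Let $W,Z\geq1$, let $|\alpha_w|,|\beta_z|\leq1$, and set
\[B(k,t):=\sum_{Nw\leq W}\sum_{Nz\leq Z}\alpha_w\beta_z\,\kappa(wz)\psi_{k,t}(wz).\]
For all $k$ and $t$ we have
\begin{equation}\label{bil1}B(k,t)\ll_\varepsilon(WZ)^{1/2+\varepsilon}(W+Z)^{1/2}.\end{equation}
If $W^2\leq Z$ and $V=\max(K,T)$, then we also have
\begin{equation}\label{bil2}\E_{K,T}|B|\ll_\varepsilon(WZ)^{1/2+\varepsilon}\left(\frac ZV+WZ^{1/2}\right)^{1/2}.\end{equation}
\end{proposition}

\begin{proposition}\label{prop2}
Let $X\geq 2$ and $1\leq V,W\leq X$. For each $w$ let $f_w$ be a function on $\C$ which is supported in $|z|\leq2X^{1/2}$, is smooth off the imaginary axis, and satisfies there
\[\frac{\partial^{j+\ell}}{\partial r^j\partial s^\ell}f_w(r+is)\ll_{j,\ell}\left(VX^{-1/2}\right)^{j+\ell}\qquad(j,\ell\geq0).\]
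Then
\[\sum_{Nw\leq W}\Big|\sum_{z\equiv0\,(\mathrm{mod}\,w)}[z]f_w(z)\Big|\ll_\varepsilon X^{1/2+\varepsilon}VW+X^{3/4+\varepsilon}(VW)^{1/4}.\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm1}.]
If $r$ is odd and $s$ is even, then exactly one of $r+is$ and $-r+is$ is primary. When $r,s>0$ its symbol $[\,\cdot\,]$ is $\leg{s}{r}$, and its argument lies in $I\cup(\pi-I)$ if and only if $\arg(r+is)\in I$. The inert primes have $[z]=0$, and the higher powers of primes contribute $O(x^{1/2+\varepsilon})$. By partial summation it therefore suffices to prove that
\begin{equation}\label{goal}\sum_{\substack{X<Nz\leq X'\\ \theta(z)\in J}}\Lambda(z)[z]\ll X^{5/6+\varepsilon}\end{equation}
for large $X$, for $X<X'\leq2X$, and for every interval $J\subset[0,\pi]$.

Fix a smooth function $\Phi$ which is supported in $[1/2,4]$ and equal to $1$ on $[1,2]$, and set
\[S(k,t):=\sum_z\Lambda(z)\kappa(z)\psi_{k,t}(z)\Phi(Nz/X).\]
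Expand $\mathbf 1_J(\theta)e^{-i\theta/2}$ in a Fourier series, and expand the indicator function of $X<Nz\leq X'$ as a Fourier integral in $\log|z|$. The coefficients are $O((1+|k|)^{-1})$ and $O((1+|t|)^{-1})$ respectively. Truncate at $|k|\leq X$ and $|t|\leq X$. The truncated expansions are bounded, and at distance $\delta$ from the jumps they are in error by $O((\delta X)^{-1})$. In the support of $\Phi(Nz/X)$ there are $O(X^{1/2})$ lattice points within distance $1$ of the two rays and the two circles, and all the other points have $\delta\gg X^{-1/2}$. So the truncation costs $O(X^{1/2}\log X)$. After a dyadic subdivision of $k$ and $t$, we see that \eqref{goal} follows from
\begin{equation}\label{meangoal}\E_{K,T}|S|\ll X^{5/6+\varepsilon}\qquad(1\leq K,T\leq X).\end{equation}

Put $U=X^{1/3}$. Write $\mu=\mu_1+\mu_2$ and $\Lambda=\Lambda_1+\Lambda_2$, where the subscripts $1$ and $2$ denote restriction to $Nz\leq U$ and $Nz>U$. Vaughan's identity \cite{Vaughan} reads
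\[\Lambda=\Lambda_1+\mu_1*\log N-(\mu_1*\Lambda_1)*1+\mu_2*(\Lambda_2*1).\]
The term $\Lambda_1$ does not meet the support of $\Phi(Nz/X)$. In each of the other three terms, call the first variable $w$ and split it into the ranges $W/2<Nw\leq W$ with $W=2^jU$, $j\in\Z$. This expresses $S(k,t)$ as a sum of $O(\log X)$ sums
\begin{equation}\label{SW}S_W(k,t):=\sum_{W/2<Nw\leq W}\ \sum_{Nz\leq 8X/W}\alpha_w\beta_z\,\kappa(wz)\psi_{k,t}(wz)\Phi(N(wz)/X)\end{equation}
with the following properties:
\begin{enumerate}
\item[(i)] $1\leq W\ll X^{2/3}$, and the coefficients $\alpha_w,\beta_z\ll X^\varepsilon$ do not depend on $k$ or $t$;
\item[(ii)] if $W\leq X^{1/3}$, then either $\beta_z=1$ for all $z$ or $\beta_z=\log Nz$ for all $z$.
\end{enumerate}
Whenever we apply proposition \ref{prop1} to \eqref{SW}, we first remove $\Phi$ by Mellin inversion. This multiplies $\alpha_w$ and $\beta_z$ by numbers of modulus $1$ which do not depend on $k$ or $t$, and it costs a bounded factor.

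Let $V=\max(K,T)$. There are three ranges of $W$.

If $W>X^{1/3}$, then \eqref{bil1} gives
\[S_W(k,t)\ll X^{1/2+\varepsilon}(W+X/W)^{1/2}\ll X^{5/6+\varepsilon}.\]

If $X^{1/3}/V<W\leq X^{1/3}$, then $W^2\leq 8X/W$, and \eqref{bil2} gives
\[\E_{K,T}|S_W|\ll X^{1/2+\varepsilon}\left(\frac{X}{VW}+(WX)^{1/2}\right)^{1/2}\ll X^{5/6+\varepsilon}.\]

If $W\leq X^{1/3}/V$, we use (ii) and apply proposition \ref{prop2} with
\[f_w(z)=e^{i\theta(z)/2}\psi_{k,t}(z)\Phi(Nz/X),\]
multiplied by $\log(Nz/Nw)/\log X$ in the case $\beta_z=\log Nz$. The only discontinuity of $f_w$ is on the negative imaginary axis, and the derivative bounds hold since $|k|,|t|\leq V$. We obtain
\begin{equation}\label{mainpart}S_W(k,t)\ll X^{1/2+\varepsilon}VW+X^{3/4+\varepsilon}(VW)^{1/4},\end{equation}
and this is $\ll X^{5/6+\varepsilon}$ because $VW\leq X^{1/3}$. We have proved \eqref{meangoal}, and with it the theorem.
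\end{proof}

\section{Proof of Theorem \ref{thm2}}

Only the combinatorial identity changes.

\begin{proof}[Proof of Theorem \ref{thm2}.]
If $z$ is primary and primitive, then $\mu(Nz)=\mu(z)$. It therefore suffices to prove \eqref{goal}, and hence \eqref{meangoal}, with $\mu$ in place of $\Lambda$. In the notation of Section \ref{ProofofTheorem1} we have
\[\mu=2\mu_1-(\mu_1*\mu_1)*1+\mu_2*(\mu_2*1).\]
This again leads to $O(\log X)$ sums \eqref{SW} with the properties (i) and (ii). Those are the only properties that we used.
\end{proof}

\section{Proof of Theorem \ref{thm3}}

Here there is no average over the frequencies, so we use \eqref{bil1} in a longer range.

\begin{proof}[Proof of Theorem \ref{thm3}.]
Let $V=1+|k|+|t|$. We may assume that $X$ is large and that $V\leq X^{1/2}$, since otherwise the bound is trivial. Decompose the sum into the pieces \eqref{SW}, and put $W_0=X^{1/3}V^{-2/3}$. For $W>W_0$, the estimate \eqref{bil1} gives
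\[S_W(k,t)\ll X^{1/2+\varepsilon}\left(X^{2/3}+X/W_0\right)^{1/2}\ll X^{5/6+\varepsilon}V^{1/3}.\]
For $W\leq W_0$, proposition \ref{prop2} gives \eqref{mainpart}. As $VW_0=(XV)^{1/3}$, this is also $\ll X^{5/6+\varepsilon}V^{1/3}$.
\end{proof}

\section{Proof of Proposition \ref{prop1}}\label{pfprop1}

We quote two large sieve inequalities. The first is Onodera's extension \cite{Onodera} to $\Z[i]$ of the quadratic large sieve of Heath-Brown \cite{HBQuadSieve}. See also \cite{GL} and theorem 5.1 of \cite{DDHL}.

\begin{lemma}\label{quadsieve}
For $W,Z\geq1$ and any complex numbers $b_z$ we have
\[\sum_{Nw\leq W}\mu^2(w)\Big|\sum_{Nz\leq Z}\mu^2(z)b_z\leg{z}{w}_2\Big|^2\ll_\varepsilon(WZ)^\varepsilon(W+Z)\sum_{Nz\leq Z}|b_z|^2.\]
\end{lemma}

The second is the classical large sieve for $\Z[i]$, due to Huxley \cite{HuxleySieve}. It is important for us that the disc may have any center.

\begin{lemma}\label{discsieve}
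Let $W\geq 1$ and let $D\subset\C$ be a disc of radius $L$. For any complex numbers $b_z$ we have
\[\sum_{Nw\leq W}\ \sum_{\chi}\Big|\sum_{z\in D}b_z\chi(z)\Big|^2\ll(W^2+L^2)\sum_{z\in D}|b_z|^2,\]
where $\chi$ runs over the primitive characters of $(\Z[i]/(w))^\times$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop1}.]
By lemma \ref{multiplier}, and after absorbing $\kappa(w)$ and $\kappa(z)$ into the coefficients, we may replace $\kappa(wz)$ by $\leg{z}{\overline w}_2$. Write $w=w_0c^2$ and $z=z_0d^2$ with $w_0$ and $z_0$ squarefree. For fixed $c$ and $d$, the symbol is $\leg{z_0}{\overline{w_0}}_2$ times the indicator functions of $(d,\overline w)=1$ and $(z_0,\overline c)=1$, which we also absorb into the coefficients. Cauchy--Schwarz and lemma \ref{quadsieve} give
\[B(k,t)\ll\sum_{Nc\leq W}\sum_{Nd\leq Z}\frac{(WZ)^{1/2+\varepsilon}}{Nc\,Nd}(W+Z)^{1/2},\]
which proves \eqref{bil1}.

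For \eqref{bil2} we factor only $w=w_0c^2$. Let $B_c$ be the part of $B$ with a given $c$. By Cauchy--Schwarz,
\begin{equation}\label{Bc}|B_c(k,t)|^2\ll\frac{W}{(Nc)^2}\sum_{Nw_0\leq W}\mu^2(w_0)\Big|\sum_{Nz\leq Z}\beta'_z\leg{z}{\overline{w_0}}_2\psi_{k,t}(z)\Big|^2,\end{equation}
where $|\beta'_z|\leq1$ and $\beta_z'$ does not depend on $w_0$, $k$ or $t$.

Suppose first that $V=K$. Fix $t$ and absorb $|z|^{it}$ into $\beta'_z$. For $y\in\R/2\pi\Z$, let $\mathcal A_y$ be the set of $z$ with $Nz\leq Z$ and $\theta(z)\in[y,y+1/V]$ modulo $2\pi$. We use a device of Gallagher \cite{Gallagher}. For any numbers $b_z$ and any $|k|\leq V$ we have
\[\Big|\int\sum_{z\in\mathcal A_y}b_z\,e^{iky}\,dy\Big|\gg \frac1V\Big|\sum_{Nz\leq Z} b_ze^{ik\theta(z)}\Big|,\]
so that by Parseval
\begin{equation}\label{gallagher}\frac1V\sum_{|k|\leq V}\Big|\sum_{Nz\leq Z}b_ze^{ik\theta(z)}\Big|^2\ll V\int\Big|\sum_{z\in\mathcal A_y}b_z\Big|^2dy.\end{equation}
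If instead $V=T$, we fix $k$, absorb $e^{ik\theta(z)}$ into $\beta'_z$, and for $y\in\R$ let $\mathcal A_y$ be the set of $z$ with $Nz\leq Z$ and $\log|z|\in[y,y+1/V]$. By Plancherel, the right side of \eqref{gallagher} then bounds $V^{-1}\int_{-V}^V|\sum b_z|z|^{it}|^2\,dt$.

In both cases $V\int\#\mathcal A_y\,dy\ll Z$, and $\mathcal A_y$ lies within distance $O(Z^{1/2}/V)$ of a segment or a circle of length $O(Z^{1/2})$. Put $L=Z^{1/2}/V+W$, and note that $L\leq2Z^{1/2}$. We can partition $\mathcal A_y$ into $O(Z^{1/2}/L)$ sets, each of which lies in a disc of radius $L$. For squarefree $w_0$ the character $\leg{\cdot}{\overline{w_0}}_2$ is primitive. Hence Cauchy--Schwarz and lemma \ref{discsieve} give
\[\sum_{Nw_0\leq W}\mu^2(w_0)\Big|\sum_{z\in\mathcal A_y}\beta'_z\leg{z}{\overline{w_0}}_2\Big|^2\ll\frac{Z^{1/2}}{L}\,L^2\,\#\mathcal A_y.\]
Combining this with \eqref{Bc} and \eqref{gallagher}, we find that
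\[\E_{K,T}|B_c|^2\ll\frac{WZ}{(Nc)^2}\left(\frac ZV+WZ^{1/2}\right).\]
Taking square roots and summing over $c$ proves \eqref{bil2}.
\end{proof}

\section{Proof of Proposition \ref{prop2}}\label{pfprop2}

Throughout this section $Y=X^{1/2}$. The inner sum in the proposition vanishes unless $w$ is primitive, so we assume that it is and put $q=Nw$. Each $q$ arises from $O(X^\varepsilon)$ values of $w$. There is a root $\nu$ of $\nu^2\equiv-1\pmod q$ such that $w\mid r+is$ if and only if $s\equiv\nu r\pmod q$.

We treat the two half-planes separately. Fix $\eta=\pm1$ and write $r=\eta n$ with $n>0$. A prime which divides both $n$ and $q$ also divides $s$, and then $[z]=0$. So we must bound $\sum_{Nw\leq W}|A(w)|$, where
\[A(w):=\sum_{(n,2q)=1}\ \sum_{\substack{s\equiv\eta\nu n\,(\mathrm{mod}\,q)\\ s\equiv\eta n-1\,(\mathrm{mod}\,4)}}\leg{s}{n}f_w(\eta n+is).\]

\subsection{Poisson summation}

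For odd $n$ let $\epsilon_n$ be $1$ or $i$ according as $n\equiv1$ or $3\pmod 4$, and put
\[G_h(n):=\overline{\epsilon_n}\sum_{a\,(\mathrm{mod}\,n)}\leg{a}{n}e\left(\frac{ah}{n}\right).\]
We need the following facts, which are contained in lemma 2.3 of Soundararajan \cite{Sound2000}.

\begin{lemma}\label{GaussSum}
The function $G_h(n)$ is multiplicative in $n$. We have $G_0(n)=\phi(n)$ if $n$ is a square, and $G_0(n)=0$ otherwise. If $h\neq0$ and $p^\alpha$ exactly divides $h$, then $G_h(p^j)=0$ for $j\geq\alpha+2$. If $p\nmid h$, then $G_h(p)=\leg{h}{p}\sqrt p$.
\end{lemma}

Apply Poisson summation in $s$ modulo $4qn$. By the Chinese remainder theorem, the complete sum at the frequency $h$ is
\[e\left(\frac{h(\eta n-1)\overline{qn}}{4}\right)e\left(\frac{h\eta\nu n\,\overline{4n}}{q}\right)\leg{4q}{n}\epsilon_nG_h(n),\]
where here the bars denote inverses modulo the denominators. The variable $n$ cancels from the second factor. Therefore
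\begin{equation}\label{poisson}A(w)=\frac1{4q}\sum_{h\in\Z}\ \sum_{(n,2q)=1}c_{w,h}(n)\leg{q}{n}\frac{G_h(n)}{n}F_{w,h}(n),\end{equation}
where $c_{w,h}(n)$ has modulus $1$ and depends on $n$ only modulo $4$, and
\[F_{w,h}(y):=\int_{-\infty}^\infty f_w(\eta y+is)\,e\left(-\frac{hs}{4qy}\right)ds\qquad(y>0).\]
This function vanishes for $y>2Y$, and it is $O(Y)$.

By lemma \ref{GaussSum}, only square $n$ occur when $h=0$. These terms contribute $O(Y^{3/2}/q)$ to $A(w)$, and so $O(X^{3/4+\varepsilon})$ in total. From now on $h\neq0$. On odd integers, $c_{w,h}(n)$ is a linear combination of $1$ and $\leg{-1}{n}$ with bounded coefficients. It remains to bound
\begin{equation}\label{remains}\sum_{Nw\leq W}\frac1q\sum_{h\neq0}|A^\pm(w,h)|,\qquad\text{where}\quad A^\pm(w,h):=\sum_{(n,2q)=1}\leg{\pm q}{n}\frac{G_h(n)}{n}F_{w,h}(n).\end{equation}

\subsection{The weight functions}

Let $\widetilde F_{w,h}(u)=\int_0^\infty F_{w,h}(y)y^{u-1}\,dy$ denote the Mellin transform.

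\begin{lemma}\label{weights}
For $h\neq0$ the function $\widetilde F_{w,h}$ is entire, and for $0\leq\real(u)\leq1$ and every $A>0$ we have
\begin{equation}\label{decay}\widetilde F_{w,h}(u)\ll_AX^3\left(1+\frac{|h|}{qV}\right)^{-A}\left(1+\frac{|u|}{V}\right)^{-A}.\end{equation}
Moreover, for every divisor $m$ of $q$ we have
\begin{equation}\label{L2}\sum_{\substack{h\neq0\\ m\mid h}}\int_0^\infty|F_{w,h}(y)|^2\,\frac{dy}{y}\ll\frac qm\,Y^2\log X.\end{equation}
\end{lemma}

\begin{proof}
The substitution $s=y\xi$ shows that applying $y\frac{d}{dy}$ to $F_{w,h}$ has the same effect as applying $1+r\partial_r+s\partial_s$ to $f_w$. This multiplies the bounds for $f_w$ and its derivatives by $O(V)$. Integrating by parts in $s$, we deduce that for $0<y\leq2Y$
\begin{equation}\label{pointwise}\left(y\frac{d}{dy}\right)^jF_{w,h}(y)\ll_{j,A}YV^j\left(1+\frac{|h|Y}{qVy}\right)^{-A}.\end{equation}
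Hence $\widetilde F_{w,h}$ is entire, and integration by parts in $y$ gives \eqref{decay}.

For \eqref{L2}, fix $y$ and put $P=4qy/m$. Parseval's identity for the periodization of $f_w$ in $s$ gives
\[\sum_{m\mid h}|F_{w,h}(y)|^2=P\int_0^P\Big|\sum_{\ell\in\Z}f_w\big(\eta y+i(s+\ell P)\big)\Big|^2ds\ll P\left(1+\frac YP\right)Y\ll\frac qm\,Y^2.\]
We use this for $X^{-3}\leq y\leq2Y$. The range $y<X^{-3}$ contributes $O(1)$ by \eqref{pointwise}.
\end{proof}

\subsection{The Dirichlet series}

For a non-zero integer $d$, let $\chi^{(d)}$ be the real primitive character which agrees with $\leg{d}{\cdot}$ at the primes not dividing $2d$. It is trivial precisely when $d$ is a square. By lemma \ref{GaussSum}, the series
\[D(u):=\sum_{(n,2q)=1}\leg{\pm q}{n}\frac{G_h(n)}{n^{1+u}}\]
has an Euler product. Its factor at $p\nmid2qh$ is $1+\chi^{(\pm qh)}(p)p^{-1/2-u}$. At a prime $p\nmid 2q$ with $p^\alpha$ exactly dividing $h$, the trivial bound $|G_h(p^j)|\leq p^j$ shows that the factor has modulus at most $\alpha+2$ when $\real(u)\geq0$. Thus
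\[D(u)=\frac{L(1/2+u,\chi^{(\pm qh)})}{\zeta(1+2u)}E(u),\]
where $E(u)$ is a finite product over $p\mid2qh$ which is holomorphic and $\ll|qh|^\varepsilon$ in $\real(u)\geq0$. In this closed half-plane, $1/\zeta(1+2u)$ is holomorphic and $\ll\log(2+|u|)$.

By Mellin inversion,
\[A^\pm(w,h)=\frac1{2\pi i}\int_{(1)}D(u)\widetilde F_{w,h}(u)\,du.\]
Move the contour to $\real(u)=0$. We cross a pole, at $u=1/2$, only if $\pm qh$ is a square. Put $V'=VX^\varepsilon$. By \eqref{decay} and the convexity bound, we may discard the terms with $|h|>qV'$, and the part of the new contour with $|u|>V'$, at a total cost of $O(1)$. It follows that \eqref{remains} is $\ll X^\varepsilon(1+\Sigma_1+\Sigma_2)$, where
\begin{align*}
\Sigma_1&:=\sum_{Nw\leq W}\frac1q\sum_{\substack{0<|h|\leq qV'\\ q|h|=\square}}|\widetilde F_{w,h}(1/2)|,\\
\Sigma_2&:=\sum_{Nw\leq W}\frac1q\sum_{0<|h|\leq qV'}\int_{-V'}^{V'}\big|L(1/2+it,\chi^{(\pm qh)})\,\widetilde F_{w,h}(it)\big|\,dt.
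\end{align*}

\subsection{The polar terms}

Write $q=q_0q_1^2$ with $q_0$ squarefree. If $q|h|$ is a square, then $|h|$ is $q_0$ times a square, and there are $O((q_1^2V')^{1/2})$ such $h$ with $|h|\leq qV'$. By Cauchy--Schwarz,
\[|\widetilde F_{w,h}(1/2)|^2\leq2Y\int_0^\infty|F_{w,h}(y)|^2\,\frac{dy}{y}.\]
We apply Cauchy--Schwarz again in $h$, and use \eqref{L2} with $m=q_0$. This gives
\begin{equation}\label{Sigma1}\Sigma_1\ll X^\varepsilon\sum_{q_0q_1^2\leq W}\frac{(q_1^2V)^{1/4}(q_1^2Y^3)^{1/2}}{q_0q_1^2}\ll X^{3/4+\varepsilon}V^{1/4}\sum_{q_1\leq W^{1/2}}q_1^{-1/2}\ll X^{3/4+\varepsilon}(VW)^{1/4}.\end{equation}

\subsection{The integrals on the critical line}

The last ingredient is the following mean value theorem of Jutila \cite{Jutila}. For the trivial character it is the classical mean square of $\zeta$.

\begin{lemma}\label{JutilaLemma}
For $M,T\geq1$ we have
\[\sum_{\chi}\int_{-T}^T|L(1/2+it,\chi)|^2\,dt\ll_\varepsilon(MT)^{1+\varepsilon},\]
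where $\chi$ runs over the real primitive characters of conductor at most $M$.
\end{lemma}

Consider the part of $\Sigma_2$ with $Q/2<q\leq Q$, where $1\leq Q\leq W$. The integer $d=\pm qh$ satisfies $0<|d|\leq Q^2V'$, and each $d$ comes from $O(X^\varepsilon)$ pairs $(w,h)$. If $d=d_0d_1^2$ with $d_0$ squarefree, then $\chi^{(d)}$ determines $d_0$ and has conductor at most $4Q^2V'/d_1^2$. Applying lemma \ref{JutilaLemma} for each $d_1$ and summing, we get
\[\sum_{Q/2<Nw\leq Q}\ \sum_{0<|h|\leq qV'}\int_{-V'}^{V'}|L(1/2+it,\chi^{(\pm qh)})|^2\,dt\ll X^\varepsilon Q^2V^2.\]
On the other hand, Plancherel's theorem and \eqref{L2} with $m=1$ give
\[\sum_{Q/2<Nw\leq Q}\ \sum_{h\neq0}\int_{-\infty}^\infty|\widetilde F_{w,h}(it)|^2\,dt\ll Q^2Y^2\log X.\]
By Cauchy--Schwarz, this part of $\Sigma_2$ is $\ll X^\varepsilon Q^{-1}(QV)(QY)$. Summing over the dyadic ranges, we conclude that
\[\Sigma_2\ll X^{1/2+\varepsilon}VW.\]
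Together with \eqref{Sigma1} and the bound for the terms with $h=0$, this proves proposition \ref{prop2}. \qed

\end{document}
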